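\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\BoC}{\mathbf{C}}
\newcommand{\BoQ}{\mathbf{Q}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rmSL}{\mathrm{SL}}
\newcommand{\cms}{/\!\!/}
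\DeclareMathOperator{\Span}{span}

\title[Cohomological integrality by partial fractions]{Cohomological integrality for weakly symmetric representations by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hennecart's cohomological integrality theorem for the quotient stack of a weakly symmetric representation of a connected reductive group. The integrality isomorphism is obtained by taking Weyl group invariants in a partial fraction decomposition along the weight hyperplanes. Its finite-dimensional components are given by a closed formula, from which their degree bounds can be read off.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Invariant Theory}
Let $V$ be a finite-dimensional representation of a connected reductive group $G$, with Lie algebra $\Fg$, maximal torus $T$ and Weyl group $W$. The cohomology ring of the stack $V/G$ is a ring of $W$-invariant polynomials which does not depend on $V$. The representation enters through the parabolic induction maps, one for each cocharacter $\lambda$ of $T$. For weakly symmetric $V$, Hennecart \cite[Theorem~1.1]{Hen24a} proved that these maps rebuild $\HO^*(V/G)$ from finitely many finite-dimensional spaces $\CP_\lambda$, called BPS spaces. Their Betti numbers are the refined Donaldson--Thomas invariants of $V/G$. The theorem is the local input for the study of symmetric quotient stacks in \cite{Hen24b}.

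The purpose of this paper is to give a simpler proof of that theorem, in its full generality.

\subsection{Cohomological Integrality}
For representation spaces of symmetric quivers, the statement was conjectured by Kontsevich and Soibelman \cite{KS11} and proved by Efimov \cite{Efi12}. The proof in \cite{Hen24a} extends Efimov's method, and it is the only one we know of that covers all weakly symmetric representations. There, $\CP_\lambda$ is a chosen complement to the invariants of a module of rational functions. Surjectivity uses the associativity of induction, and finite dimensionality uses the Nullstellensatz. Injectivity requires a study of zero divisors in a quotient module, followed by a localisation and a congruence for the restriction of an induced class.

There are also geometric proofs, which identify the BPS spaces with intersection cohomology under stronger hypotheses. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP25} treat orthogonal representations, using the decomposition theorem and vanishing cycles. Hennecart and Kinjo \cite{HK25} treat self-dual representations by combining these tools with the degree bound of \cite{Hen24a}.

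Our proof replaces these arguments by a single statement about rational functions, in which no group appears (Proposition~\ref{prop:pf}). It is the analogue in several variables of the fact that a Laurent polynomial is uniquely the sum of a principal part and a polynomial. Existence is proved by division, and uniqueness by a limit along a line. The theorem is the $W$-invariant part of this statement. Finite dimensionality needs no argument, since $\CP_\lambda$ is defined inside the span of finitely many functions.

The ingredients have a history. Partial fractions along hyperplane arrangements were studied by Brion and Vergne \cite{BV99}, who detect the fractions whose denominators span by their decay at infinity. Decompositions indexed by flats appear for constant numerators in the work of Orlik and Terao \cite{OT94}, Terao \cite{Ter02} and Berget \cite{Ber10}, and for arbitrary numerators in the work of Horiuchi and Terao \cite[\S\S2--3]{HT03}. Proposition~\ref{prop:pf} is a variant of the last result with bounded pole orders. We claim no novelty for it, but we prove it in full. The numerators in \eqref{eq:P} below span the central zonotopal space of \cite{AS88,DR90}. For symmetric quivers with a loop at each vertex, Reineke, Rhoades and Tewari \cite[Theorem~1.2]{RRT23} identified Efimov's BPS spaces with the invariants of this space, taking Efimov's theorem as given. Passing from $T$ to $G$ through anti-invariant polynomials is a classical device, see for example \cite{ES89}. Our contribution is the observation that partial fractions prove the integrality theorem itself, for every weakly symmetric representation.

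\subsection{Main results}
The ground field is algebraically closed of characteristic zero, and cohomology has rational coefficients. Since $G$ and $V$ have split models over $\BoQ$, we may take the field to be $\BoC$. We put $\Ft\coloneqq X_*(T)\otimes\BoQ$ and let $S\coloneqq\BoQ[\Ft]$ be the ring of polynomial functions on $\Ft$. For a finite list $Y$ of linear forms on $\Ft$, we write
\[
 e_Y\coloneqq\prod_{\alpha\in Y}\alpha\,,\qquad Y^{\perp}\coloneqq\bigcap_{\alpha\in Y}\ker\alpha\,.
\]
We denote by $\CW(V)$ the list of weights of $V$, with multiplicities, and by $\CW^{\lambda<0}(V)$ the sublist of those which are negative on $\lambda\in X_*(T)$. The representation $V$ is \emph{weakly symmetric} if each open ray from the origin in $\Ft^*$ contains as many members of $\CW(V)$ as the opposite ray. We assume this throughout.

\subsubsection{Parabolic induction}
We use the notation of \cite{Hen24a}. A cocharacter $\lambda$ has a fixed subspace $V^\lambda$ and a centraliser $G^\lambda$, with Lie algebra $\Fg^\lambda$ and Weyl group $W^\lambda$. With $d_\lambda\coloneqq\dim V^\lambda-\dim G^\lambda$, the induction map (\S\ref{subsec:induction}) and the \emph{induction kernel} are
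\[
 \Ind_\lambda\colon\HO^{*+d_\lambda}(V^\lambda/G^\lambda)\rightarrow\HO^{*+d_0}(V/G)\,,\qquad
 k_\lambda\coloneqq\frac{e_{\CW^{\lambda<0}(V)}}{e_{\CW^{\lambda<0}(\Fg)}}\,.
\]
We write $\mu\preceq\lambda$ if $V^\mu\subset V^\lambda$ and $\Fg^\mu\subset\Fg^\lambda$. Let $\SP_V$ be the set of equivalence classes for this preorder, and $W_\lambda\subset W$ the stabiliser of the class of $\lambda$. The rule $w(k_\lambda)=\varepsilon_{V,\lambda}(w)^{-1}k_\lambda$ defines a character $\varepsilon_{V,\lambda}$ of $W_\lambda$ (Lemma~\ref{lem:kernel}).

Let $G_\lambda$ be the group of central elements of $G^\lambda$ which act trivially on $V^\lambda$, and put $F_\lambda\coloneqq X_*(G_\lambda)\otimes\BoQ\subset\Ft$. As in \cite{Hen24a}, we make $\HO^*(\pt/G_\lambda)=\BoQ[F_\lambda]$ a subring of $\HO^*(V^\lambda/G^\lambda)$ by choosing a $W_\lambda$-equivariant projection $\Ft\rightarrow F_\lambda$ (\S\ref{subsec:rings}).

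\subsubsection{Cohomological integrality}
Fix a cocharacter $\nu$ on which no non-zero weight of $V\oplus\Fg$ vanishes. Put $X\coloneqq\CW^{\nu<0}(V)$ and $\Phi\coloneqq\CW^{\nu<0}(\Fg)$, and let $X^\lambda$ and $\Phi^\lambda$ be the sublists of forms which vanish on $\lambda$. We define
\begin{equation}
\label{eq:P}
 \CP_\lambda\coloneqq\left(\Span_{\BoQ}\left\{\frac{e_{X^\lambda\setminus Y}}{e_{\Phi^\lambda}}\;\middle|\;Y\subset X^\lambda,\ Y^\perp=F_\lambda\right\}\right)^{W^\lambda}.
\end{equation}
The next statement is \cite[Theorem~1.1]{Hen24a}, with these explicit spaces.

\begin{theorem}
\label{thm:main}
Let $V$ be a weakly symmetric representation of a connected reductive group $G$.
\begin{enumerate}
 \item Each $\CP_\lambda$ is a finite-dimensional, graded, $W_\lambda$-stable subspace of
 \[
  \HO^{*+d_\lambda}(V^\lambda/(G^\lambda/G_\lambda))\subset\HO^{*+d_\lambda}(V^\lambda/G^\lambda)\,.
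 \]
 \item For any choice of representatives $\lambda$ of the orbits $\widetilde\lambda\in\SP_V/W$, and of equivariant projections $\Ft\rightarrow F_\lambda$, the map
 \[
  \bigoplus_{\widetilde\lambda\in\SP_V/W}\bigl(\CP_\lambda\otimes\HO^*(\pt/G_\lambda)\bigr)^{\varepsilon_{V,\lambda}}\xrightarrow{\ \sum\Ind_\lambda\ }\HO^{*+d_0}(V/G)
 \]
 is an isomorphism of graded vector spaces.
 \item For each $\lambda$, statement \textup{(2)} holds for the pair $(V^\lambda,G^\lambda)$ with the same spaces $\CP_\mu$, $\mu\preceq\lambda$.
\end{enumerate}
\end{theorem}

The proof uses no result of \cite{Hen24a} or \cite{Efi12}. Besides basic facts on reductive groups, we quote only Borel's theorem and the localisation formula. Both serve to translate the statement into polynomials.

\begin{remark}
The spaces \eqref{eq:P} are among the complements allowed in \cite{Hen24a} (\S\ref{subsec:BPS}), so they give the same Donaldson--Thomas invariants. For self-dual $V$, it then follows from \cite{HK25} that \eqref{eq:P}, when non-zero, computes the intersection cohomology of $V^\lambda\cms G^\lambda$ up to a shift.
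\end{remark}

\subsubsection{Vanishing bound}
Put $\CP_\lambda^i\coloneqq\CP_\lambda\cap\HO^{i+d_\lambda}(V^\lambda/G^\lambda)$. Counting factors in \eqref{eq:P} gives the following.

\begin{proposition}
\label{prop:bounds}
If $\CP_\lambda^i\neq0$, then $-d_\lambda\leq i\leq 2\dim G_\lambda-\dim T-\dim V^T$.
\end{proposition}

Since $G_\lambda\subset T\subset G^\lambda$, this contains the bound $-d_\lambda\leq i\leq\dim G^\lambda$ of \cite[Proposition~1.5]{Hen24a}, whose proof there needs a further lemma of Efimov \cite[Lemma~3.6]{Efi12}.

\subsection{Notations and conventions}
\begin{itemize}
 \item Lists may have repetitions, and sublists are taken by position. We have $e_\varnothing=1$ and $\varnothing^\perp=\Ft$.
 \item The symbol $\deg$ is the usual degree of a homogeneous rational function. The cohomological degree is $2\deg$.
 \item We write $f\doteq g$ if $f=cg$ for some $c\in\BoQ^*$.
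 \item If a finite group acts on a vector space $M$ and $\varepsilon$ is a one-dimensional character, then $M^\varepsilon$ is the space of all $m\in M$ such that $w(m)=\varepsilon(w)m$ for every $w$. Groups act diagonally on tensor products.
\end{itemize}

\section{Parabolic induction and the weight arrangement}
This section expresses the objects of Theorem~\ref{thm:main} in terms of polynomials. Its content is standard, compare \cite[\S2 and \S4.1]{Hen24a}.

\subsection{Flats}
\label{subsec:flats}
A \emph{flat} is a subspace $Y^\perp\subset\Ft$ with $Y\subset\CW(V\oplus\Fg)$. The centre of $G^\lambda$ is the common kernel in $T$ of its roots, so
\[
 F_\lambda=\CW(V^\lambda\oplus\Fg^\lambda)^\perp\,.
\]
This is a flat containing $\lambda$, and a weight of $V\oplus\Fg$ vanishes on $F_\lambda$ if and only if it vanishes on $\lambda$. Hence $\mu\preceq\lambda$ if and only if $F_\lambda\subset F_\mu$. Every flat $F$ is of the form $F_\lambda$: take for $\lambda$ a cocharacter in $F$ lying on no weight hyperplane which does not contain $F$. Thus $\SP_V$ is $W$-equivariantly identified with the finite set of flats, and $W_\lambda$ is the stabiliser of $F_\lambda$.

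The group $W^\lambda$ is generated by the reflections in the roots which vanish on $F_\lambda$. It therefore fixes $F_\lambda$ pointwise and is a normal subgroup of $W_\lambda$.

\subsection{Cohomology rings}
\label{subsec:rings}
By Borel's theorem \cite{Bor53}, if $H$ is a connected reductive group with maximal torus $T_H$, then $\HO^*(\pt/H)$ is the ring of Weyl group invariants in $\HO^*(\pt/T_H)=\BoQ[X_*(T_H)\otimes\BoQ]$. Representations are equivariantly contractible, and $G_\lambda$ is the product of a torus and a finite group. Hence
\begin{equation}
\label{eq:rings}
 \HO^*(V^\lambda/G^\lambda)=S^{W^\lambda},\qquad
 \HO^*(V^\lambda/(G^\lambda/G_\lambda))=\BoQ[\Ft/F_\lambda]^{W^\lambda},\qquad
 \HO^*(\pt/G_\lambda)=\BoQ[F_\lambda]\,.
\end{equation}

We fix linear projections $\pi_F\colon\Ft\rightarrow F$ onto the flats such that $\pi_{wF}=w\pi_Fw^{-1}$ for all $w\in W$. The orthogonal projections for a $W$-invariant scalar product are an example, and any choice as in Theorem~\ref{thm:main}(2) extends uniquely to such a family. We identify $\BoQ[F]$ with the subring $S_F\coloneqq\pi_F^*\BoQ[F]$ of $S$. Then $w(S_F)=S_{wF}$, and $W^\lambda$ acts trivially on $S_{F_\lambda}$.

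We shall also use the classical identity
\begin{equation}
\label{eq:anti}
 \bigl(e_{\Phi^\lambda}^{-1}S\bigr)^{W^\lambda}=S^{W^\lambda}\,.
\end{equation}
Indeed, $\Phi^\lambda$ is a system of positive roots of $G^\lambda$, so the reflections of $W^\lambda$ change the sign of $e_{\Phi^\lambda}$. If $h/e_{\Phi^\lambda}$ is invariant, they also change the sign of the polynomial $h$. Then $h$ vanishes on the distinct hyperplanes $\ker\alpha$, $\alpha\in\Phi^\lambda$, and so it is divisible by $e_{\Phi^\lambda}$.

\subsection{Explicit formula for the induction}
\label{subsec:induction}
Let $V^{\lambda\geq0}$ be the sum of the weight spaces on which $\lambda$ is non-negative, and let $G^{\lambda\geq0}$ be the parabolic subgroup with Lie algebra $\Fg^{\lambda\geq0}$. By definition, $\Ind_\lambda=p_*q^*$ for the diagram
\[
 V^\lambda/G^\lambda\xleftarrow{\ q\ }V^{\lambda\geq0}/G^{\lambda\geq0}\xrightarrow{\ p\ }V/G\,.
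\]

\begin{lemma}
\label{lem:shuffle}
For $f\in S^{W^\lambda}$, we have $\Ind_\lambda(f)=\sum_{w\in W/W^\lambda}w(k_\lambda f)$.
\end{lemma}
\begin{proof}
We follow the computation made for quivers in \cite[Theorem~2]{KS11}. The unipotent radical of $G^{\lambda\geq0}$ is contractible, so $q^*$ is the identity of $S^{W^\lambda}$. Factor $p$ through $V/G^{\lambda\geq0}$. Pushforward along the closed immersion multiplies by the Euler class of the normal space $V/V^{\lambda\geq0}$, which is the numerator of $k_\lambda$. Pushforward along $V/G^{\lambda\geq0}\rightarrow V/G$ is equivariant integration over $G/G^{\lambda\geq0}$.

The localisation formula \cite{AB84} states that, on a smooth projective $T$-variety with finitely many fixed points, the integral of a class is the sum over the fixed points of its restriction divided by the product of the tangent weights. Here the fixed points are the translates of the base point by $W/W^\lambda$, and the tangent weights at the base point form the list $\CW^{\lambda<0}(\Fg)$. The formula follows.
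\end{proof}

\subsection{Induction kernels for weakly symmetric representations}
Put $k\coloneqq e_X/e_\Phi$ and $k^\lambda\coloneqq e_{X^\lambda}/e_{\Phi^\lambda}$. Weak symmetry enters the proof of the theorem only through the next lemma.

\begin{lemma}
\label{lem:kernel}
Let $\lambda\in X_*(T)$.
\begin{enumerate}
 \item We have $k\doteq k_\lambda k^\lambda$ and $2\deg k_\lambda=d_0-d_\lambda$.
 \item Each $w\in W$ permutes the members of $X$, and those of $\Phi$, up to non-zero scalars.
 \item The line $\BoQ k$ is $W$-stable, and the lines $\BoQ k^\lambda$ and $\BoQ k_\lambda$ are $W_\lambda$-stable. The resulting character $\varepsilon_{V,\lambda}$ is trivial on $W^\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split the non-zero weights of $V$ into pairs $(\alpha,-c\alpha)$ with $c\in\BoQ_{>0}$. The list $\CW^{\lambda<0}(V)$ consists of one member of each pair which does not vanish on $\lambda$. The lists $X$ and $wX=\CW^{w\nu<0}(V)$ each consist of one member of every pair. The same holds for $\Fg$. This proves (1) and (2).

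By (2), $W$ preserves $\BoQ k$. Also by (2), $W_\lambda$ preserves $\BoQ k^\lambda$, because $X^\lambda$ and $\Phi^\lambda$ consist of the members which vanish on $F_\lambda$. By (1), $W_\lambda$ then preserves $\BoQ k_\lambda$. Finally, $w(k_\lambda)=k_{w\lambda}=k_\lambda$ for $w\in W^\lambda$.
\end{proof}

The same pairing shows that another choice of $\nu$ only rescales the members of $X$ and $\Phi$. So $\CP_\lambda$ depends on no choice.

\section{Partial fractions along the weight hyperplanes}
Let $\SF$ be the set of flats. For $F\in\SF$, consider the finite-dimensional space, possibly zero,
\[
 R_F\coloneqq\Span_{\BoQ}\{1/e_Y\mid Y\subset X,\ Y^\perp=F\}\,.
\]
The next proposition holds for any finite list $X$ of non-zero linear forms, any finite set $\SF$ of subspaces containing $Y^\perp$ for all $Y\subset X$, and any projections $\pi_F$.

\begin{proposition}
\label{prop:pf}
Multiplication of functions is an isomorphism
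\[
 \bigoplus_{F\in\SF}R_F\otimes S_F\longrightarrow e_X^{-1}S\,.
\]
\end{proposition}
\begin{proof}
\emph{Surjectivity.} We show by induction on $\#Y$ that $h/e_Y$ is in the image for all $h\in S$ and $Y\subset X$. Let $F=Y^\perp$. The polynomial $h-h\circ\pi_F$ vanishes on $F$, so it equals $\sum_{\alpha\in Y}\alpha h_\alpha$ for some $h_\alpha\in S$. Thus
\[
 \frac{h}{e_Y}=\frac{h\circ\pi_F}{e_Y}+\sum_{\alpha\in Y}\frac{h_\alpha}{e_{Y\setminus\alpha}}\,.
\]
The first term comes from $R_F\otimes S_F$. The others, if there are any, are in the image by induction.

\emph{Injectivity.} Expand a non-zero element of the source in homogeneous bases of the spaces $S_F$. It becomes a non-empty finite sum $\sum_ir_i\otimes h_i$, where $0\neq r_i\in R_{F_i}$, the $h_i\in S_{F_i}$ are homogeneous, and the $h_i$ attached to the same subspace are linearly independent. Let $d$ be the largest degree of the $h_i$. Let $F$ be maximal for inclusion among the $F_i$ with $\deg h_i=d$.

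Choose $x\in\Ft$ at which $e_X$ and all the $r_i$ are non-zero. By linear independence,
\[
 h\coloneqq\sum_{\deg h_i=d,\ F_i=F}r_i(x)h_i
\]
is a non-zero element of $S_F$, so its restriction to $F$ is non-zero. As $\BoQ$ is infinite, we can choose $y\in F$ with $h(y)\neq0$ which lies in no $F_i$ except those containing $F$.

We now go to infinity along the line $x+ty$. For $Y\subset X$, the polynomial $t\mapsto e_Y(x+ty)$ is non-zero, and it is constant exactly when $y\in Y^\perp$. Therefore
\[
 \lim_{t\to\infty}r_i(x+ty)=
 \begin{cases}r_i(x)&\text{if }F\subset F_i,\\0&\text{otherwise,}\end{cases}
 \qquad
 \lim_{t\to\infty}\frac{h_i(x+ty)}{t^d}=
 \begin{cases}h_i(y)&\text{if }\deg h_i=d,\\0&\text{otherwise.}\end{cases}
\]
If $F\subset F_i$ and $\deg h_i=d$, then $F_i=F$ by maximality. Hence $t^{-d}\sum_i(r_ih_i)(x+ty)$ tends to $h(y)\neq0$, and so $\sum_ir_ih_i\neq0$.
\end{proof}

\section{Cohomological integrality for weakly symmetric representations}

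\subsection{Proof of the integrality theorem}
A sublist $Y\subset X$ with $Y^\perp=F_\lambda$ is contained in $X^\lambda$. So definition \eqref{eq:P} reads
\[
 \CP_\lambda=(k^\lambda R_{F_\lambda})^{W^\lambda}\,.
\]
By Lemma~\ref{lem:kernel}(2), we have $w(R_F)=R_{wF}$ for all $w\in W$ and $F\in\SF$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The space $k^\lambda R_{F_\lambda}$ is finite-dimensional and graded, and it is $W_\lambda$-stable by Lemma~\ref{lem:kernel}(3). These properties pass to its invariants under the normal subgroup $W^\lambda$. The elements of $\CP_\lambda$ are polynomials by \eqref{eq:anti}. They are invariant under translation by $F_\lambda$, as are all the linear forms in \eqref{eq:P}. Hence $\CP_\lambda\subset\BoQ[\Ft/F_\lambda]^{W^\lambda}$, which by \eqref{eq:rings} is the required inclusion.

(2) Multiplying the decomposition of Proposition~\ref{prop:pf} by $k$ gives
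\begin{equation}
\label{eq:M}
 e_\Phi^{-1}S=\bigoplus_{F\in\SF}M_F\,,\qquad M_F\coloneqq kR_F\otimes S_F\,,
\end{equation}
where we identify a tensor product with its image under multiplication. We have $w(M_F)=M_{wF}$, because $w(k)\doteq k$. A $W$-invariant element of the direct sum therefore amounts to one $W_\lambda$-invariant element of $M_{F_\lambda}$ for each orbit of flats. By \eqref{eq:anti} for the trivial cocharacter, the invariants of $e_\Phi^{-1}S$ are $S^W=\HO^*(V/G)$. We obtain an isomorphism
\begin{equation}
\label{eq:orbits}
 \bigoplus_{\widetilde\lambda\in\SP_V/W}M_{F_\lambda}^{W_\lambda}\xrightarrow{\ \sim\ }\HO^*(V/G)\,,\qquad
 (m_\lambda)\longmapsto\sum_{\widetilde\lambda}\ \sum_{w\in W/W_\lambda}w(m_\lambda)\,.
\end{equation}

Since $k\doteq k_\lambda k^\lambda$, the elements of $M_{F_\lambda}$ are the products $k_\lambda f$ with $f\in k^\lambda R_{F_\lambda}\otimes S_{F_\lambda}$. Such a product is $W_\lambda$-invariant if and only if $w(f)=\varepsilon_{V,\lambda}(w)f$ for all $w\in W_\lambda$. This forces $f$ to be $W^\lambda$-invariant, and hence to lie in $\CP_\lambda\otimes S_{F_\lambda}$, as $W^\lambda$ acts trivially on $S_{F_\lambda}$. Thus
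\[
 M_{F_\lambda}^{W_\lambda}=k_\lambda\cdot(\CP_\lambda\otimes S_{F_\lambda})^{\varepsilon_{V,\lambda}}\,.
\]
For $k_\lambda f$ in this space, Lemma~\ref{lem:shuffle} gives
\[
 \Ind_\lambda(f)=[W_\lambda:W^\lambda]\sum_{w\in W/W_\lambda}w(k_\lambda f)\,.
\]
So, under $f\mapsto k_\lambda f$, the map of the theorem is the isomorphism \eqref{eq:orbits} with each summand rescaled by a positive integer. It preserves the shifted gradings by Lemma~\ref{lem:kernel}(1).

(3) The representation $V^\lambda$ of $G^\lambda$ is weakly symmetric, and its flats are the $F_\mu$ with $\mu\preceq\lambda$. For such $\mu$, we have $(V^\lambda)^\mu=V^\mu$ and $(G^\lambda)^\mu=G^\mu$. Formula \eqref{eq:P}, with the same $\nu$, therefore gives the same space $\CP_\mu$ for $(V^\lambda,G^\lambda)$ as for $(V,G)$. It remains to apply (2) to $(V^\lambda,G^\lambda)$.
\end{proof}

\subsection{The BPS subspaces}
\label{subsec:BPS}
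The theorem is now proved. We add a comparison with the spaces of \cite{Hen24a}. Let $I_\lambda\subset\HO^*(V^\lambda/G^\lambda)$ be the sum of the images of the induction maps of the pair $(V^\lambda,G^\lambda)$, taken over all $\mu$ with $F_\lambda\subsetneq F_\mu$.

\begin{proposition}
\label{prop:complement}
We have $\HO^*(V^\lambda/G^\lambda)=(\CP_\lambda\otimes S_{F_\lambda})\oplus I_\lambda$.
\end{proposition}
\begin{proof}
Working with $(V^\lambda,G^\lambda)$, we may suppose that $\lambda=0$. The two subspaces span by Theorem~\ref{thm:main}, and the first lies in $M_{F_0}$. Suppose that $F_0\subsetneq F_\mu$. Proposition~\ref{prop:pf} for the list $X^\mu$ gives
\[
 k_\mu S\subset k\,e_{X^\mu}^{-1}S=\bigoplus_{F\supseteq F_\mu}M_F\subset\bigoplus_{F\neq F_0}M_F\,.
\]
The last space is $W$-stable, so it contains $I_0$ by Lemma~\ref{lem:shuffle}. It meets $M_{F_0}$ trivially by \eqref{eq:M}.
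\end{proof}

In \cite[\S4.2]{Hen24a}, the space $I_\lambda$ is written as $J_\lambda^{W^\lambda}\otimes S_{F_\lambda}$, and the BPS space is defined as any $W_\lambda$-stable complement of $J_\lambda^{W^\lambda}$ in $\BoQ[\Ft/F_\lambda]^{W^\lambda}$. Proposition~\ref{prop:complement} shows that \eqref{eq:P} is such a complement.

\section{Vanishing bounds}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
The lower bound holds because $\CP_\lambda$ consists of polynomials. For the upper bound, note that $2\#X^\lambda=\dim V^\lambda-\dim V^T$ by weak symmetry, and that $2\#\Phi^\lambda=\dim G^\lambda-\dim T$. The fraction indexed by $Y$ in \eqref{eq:P} therefore has shifted degree
\[
 2(\#X^\lambda-\#Y-\#\Phi^\lambda)-d_\lambda=\dim T-\dim V^T-2\#Y\,.
\]
The condition $Y^\perp=F_\lambda$ forces $\#Y\geq\dim T-\dim G_\lambda$, which gives the bound.
\end{proof}

\section{Examples}

\subsection{\texorpdfstring{$\rmSL_2(\BoC)\curvearrowright V$}{SL(2) acting on V}}
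Let $V$ be any representation of $\rmSL_2(\BoC)$, and let $2m$ be its number of non-zero weights. Here $S=\BoQ[x]$ and $k\doteq x^{m-1}$. The flats are $\{0\}$ and $\Ft$, and Proposition~\ref{prop:pf} says that
\[
 x^{-m}\BoQ[x]=\Span\{x^{-m},\dots,x^{-1}\}\oplus\BoQ[x]\,.
\]
Multiplying by $x^{m-1}$ and keeping the even functions gives the integrality isomorphism. The space $\CP_0$ consists of the even polynomials of degree at most $m-2$. For irreducible $V$, this agrees with \cite[\S6.5]{Hen24a}.

\subsection{\texorpdfstring{$\GL_n(\BoC)\curvearrowright(\BoC^n\oplus(\BoC^n)^\vee)^g$}{GL(n) acting on vectors and covectors}}
Let $g\geq1$. Up to signs, $X$ consists of $g$ copies of each coordinate $x_1,\dots,x_n$, and $e_\Phi$ is the Vandermonde determinant. We have $F_0=\{0\}$, and $Y^\perp=\{0\}$ means that $Y$ contains every coordinate. The numerators in \eqref{eq:P} are thus the monomials of degree less than $g$ in each variable. By the bialternant formula, $\CP_0$ is zero for $g<n$. For $g\geq n$, it has as a basis the $\binom{g}{n}$ Schur polynomials whose diagrams fit in an $n\times(g-n)$ rectangle.

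For $n=2$ and $g\geq3$, this corrects the $(g-1)$-dimensional space listed in \cite[\S6.3]{Hen24a}. For instance, when $g=3$ the only quadratic polynomials in $I_0$ are the multiples of $x_1^2+x_1x_2+x_2^2$, so $\CP_0$ must contain a quadratic class in addition to $1$ and $x_1+x_2$.

\end{document}
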